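# Accelerating Information Fronts in Monitored Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements let entanglement and information outrun the light cone of a quantum circuit. In simulations of weakly monitored Clifford circuits, Sang, Li, Hsieh and Yoshida found a range growing as $t^{3/2}$, and an inner information front whose larger exponent they left unexplained. In this work we solve the same circuit at small measurement rate $p$, for depths between $p^{-1/2}$ and a higher power of $1/p$. We prove that conditional mutual information extends to a distance of order $p^{1/4}t^{3/2}$ and is cut off exponentially beyond it. We also show that the information in an input interval $A$ follows a different law: its front accelerates uniformly and advances as $t^2/|A|$. We obtain the full profile of this front with exact constants, and the limiting distribution of the time at which $A$ is forgotten.

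## I. Introduction

A local unitary circuit correlates only qubits whose distance is at most proportional to its depth. Conditioning on measurement outcomes removes this restriction, as teleportation shows. It is much less clear how fast correlations travel when gates and measurements are placed at random.

Sang, Li, Hsieh and Yoshida [1] studied this problem in one-dimensional Clifford circuits. They observed that stabilizer lengths and the outer front of local information grow as $t^{3/2}$. For the inner front they fitted the exponents $1.78$ and $1.89$, and posed their origin as an open question. Their evidence is numerical, supported by an effective description of entanglement domain walls as directed polymers [2, 3]. Later work has examined conditional mutual information under noise [4, 5], entanglement membranes [6], causal influence [7] and purification [8]. To our knowledge, none of these derives the range or the front from the circuit itself.

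We address two questions.

a) How far does the entanglement of the evolving state extend?

b) Where is the information about a given input region, and when is it lost?

When measurements are dilute, both reduce to the rank of a random binary matrix. Recording how measured operators commute with earlier ones is an idea of Yoshida [9], and we obtain the statistics of these signs from operator spreading [10]. The resulting process is the deformed polynuclear growth model of Aggarwal, Borodin and Wheeler [11], confined to a strip. Its limit shape without boundaries is known [11, 12]. The dynamics of the circuit depend on the two boundaries, which we analyze here.

### A. Setup

We use the circuit of Ref. [1]. Each of $t$ brickwork layers consists of independent uniform two-qubit Clifford gates, after which each qubit is measured in the $Z$ basis with probability $p$. The physical chain $P$ starts maximally entangled with a reference $R$, so $P$ alone starts maximally mixed. Entropies are in bits and do not depend on the outcomes. Define

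$$
v=\tfrac35,\qquad \xi=\sqrt{v/p},\qquad \tau=2vt/\xi,\qquad \Gamma=p^{-1/100}.
$$

Here $v$ is the butterfly velocity and $\tau$ is the rescaled depth. All statements about the circuit assume

$$
\tau_0\le\tau\le p^{-1/400},\tag{1}
$$

where $\tau_0$ is a large absolute constant. The chain is open, contains $[-4\xi\Gamma,4\xi\Gamma]$, and may be arbitrarily longer. The letters $c,K$ denote positive absolute constants that may change between formulas.

One random variable appears repeatedly. For a standard Brownian motion $\beta$ and standard Brownian excursions $e_1,e_2$, all independent, let

$$
\chi=\max_{0\le s\le1}\Big[\beta(s)+\frac{e_1(s)+e_2(s)}{\sqrt2}\Big].
$$

### B. Summary of Results

**Entanglement dynamics.** In Sec. II we study $I_{A:B|C}=S_{AC}+S_{BC}-S_{ABC}-S_C$, which counts the stabilizer generators that reach across $C$ [1].

**Theorem 1.** *Let $C=\{1,\dots,\ell\}$, let $A$ and $B$ be the parts of the chain to its left and right, and put $n=\ell/\xi$. There is a function $I_\tau$, with $I_\tau/\sqrt\tau\to\mathbb E\chi$ as $\tau\to\infty$, such that*

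$$
I_\tau-K(1+n^{1/3})\le \mathbb E I_{A:B|C}\le K\sqrt\tau\,e^{-cn/\tau^{3/2}}+Kp^{1/8}.\tag{2}
$$

*Moreover, for $n\le\Gamma/2$,*

$$
\mathbb E S_C=\Big[1-\sqrt{\tfrac{20p}{3}}+\frac{5}{4t}\big(1+O(\tau^{-1})\big)\Big]\ell+I_\tau-\mathbb E I_{A:B|C}+O(p^{1/8}).\tag{3}
$$

The range of entanglement is therefore $\xi\tau^{3/2}\asymp p^{1/4}t^{3/2}$. Equation (3) also fixes the three coefficients in the form $(b_1+c_1/t)\ell+c_2\sqrt t$ proposed in Ref. [1].

**Information dynamics.** In Sec. III, $A$ is an input interval of at most $\Gamma$ qubits containing the origin, and $A_R$ is its reference.

*Spreading of local information.* We find how much of this information reaches an output interval $B=[-d,d]$.

**Theorem 2.** *For $d\le vt-\xi$ we have $\mathbb E I_{A_R:B_P}=O(p^{1/8})$. For $d\ge vt+\xi$,*

$$
\mathbb E\,\Big|I_{A_R:B_P}-\Big[2|A|-\frac4\xi\Big(d-\sqrt{d^2-v^2t^2}\Big)\Big]_+\Big|\le K\sqrt\tau.\tag{4}
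$$

Fix a fraction $\mu\in(0,1)$ and set $\kappa=(1-\mu)|A|\xi/2$. For $1\ll\tau\ll|A|^2$, solving Eq. (4) shows that the radius containing this fraction of the information is, up to a factor $1+o(1)$,

$$
d_\mu(t)=\begin{cases}vt,& vt\le\kappa,\\[2pt] \dfrac\kappa2+\dfrac{v^2t^2}{2\kappa},& vt\ge\kappa.\end{cases}\tag{5}
$$

Each front leaves the butterfly cone along a tangent parabola. Its growth exponent is $2$ throughout $|A|\ll\tau\ll|A|^2$. This answers the open question of Ref. [1] in the regime (1).

*Decay of local information.* Let $t_{\rm loss}$ be the first time at which $I_{A_R:P}=0$.

**Theorem 3.** *If $p\to0$ and $|A|\to\infty$ with $|A|\le p^{-1/900}$, then $\sqrt{3p/20}\;t_{\rm loss}/|A|^2$ converges in distribution to $\chi^{-2}$.*

## II. Entanglement Dynamics

In this section we express entropies as matrix ranks and read the matrix from left to right as a particle system. We then bound the distance over which that system remembers its starting state.

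### A. Stabilizers and the causal matrix

Regard Pauli operators as vectors over $\mathbb F_2$, with commutation form $\omega$. For a measurement $i$ at site $x_i$ and time $s_i$, let $z_i(s)$ be its operator evolved to time $s$ by the gates alone. Define $u(s)$ in the same way for an input operator $u$. Set $(Eu)_j=\omega(z_j,u)$, and set $\Omega_{ji}=\omega(z_j,z_i)$ if $s_i<s_j$ and $\Omega_{ji}=0$ otherwise.

Measuring $z$ replaces a stabilizer group $\mathcal G$ by $(\mathcal G\cap z^\perp)+\langle z\rangle$. By induction, the final group on $RP$ is

$$
\mathcal G=\Big\{\Big(u,\ u(t)+\sum_i\gamma_iz_i(t)\Big):\ Eu=\Omega\gamma\Big\}.\tag{6}
$$

We have $S_X=|X|-\dim\mathcal G_X$, where $\mathcal G_X$ is the subgroup supported on $X$.

Label each measurement by the edges of its butterfly cone at time $t$:

$$
l_i=\frac{x_i-v(t-s_i)}\xi,\qquad r_i=\frac{x_i+v(t-s_i)}\xi .
$$

To describe the dilute limit, take Poisson points of intensity $1/2$ in the strip $0<r-l<\tau$. Write $i\prec j$, and say that $j$ is in the future of $i$, if $l_i<l_j$ and $r_j<r_i$. The *causal matrix* $\Lambda$ has independent fair bits $\Lambda_{ji}$ for $i\prec j$ and zeros elsewhere.

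For a finite set $X$ of points, let $\Lambda_X$ be the principal submatrix and put $h(X)=\dim\ker\Lambda_X$. For $\mathbf x\le\mathbf y$ coordinatewise, let $H(\mathbf x,\mathbf y)$ be $h$ of the points in the rectangle $[\mathbf x,\mathbf y]$. We write $\overline b=(b,b)$ and $\underline b=(b,b+\tau)$ for locations on the output and input boundaries. The input interval sits at $\mathbf o=(-\tau/2,\tau/2)$, and $X_{\mathbf o}$ is the set of points in its future.

**Proposition 1.** *Fix a bounded number of intervals $B=[\xi a,\xi b]\subset[-\xi\Gamma,\xi\Gamma]$. The circuit and the causal matrix can be coupled so that the following hold with probability $1-O(p^{0.16})$.*

1. *On the measurements with $|x_i|\le3\xi\Gamma$, $\Omega=\Lambda$. On inputs supported in $A$, $E$ equals a uniform random map into $\mathbb F_2^{X_{\mathbf o}}$, drawn independently of the entries of $\Lambda$.*
2. *The operator $z_i(t)$ lies to the right of $\xi a$ if $l_i>a$, and to the left of $\xi b$ if $r_i<b$. Also $\dim\mathcal G_{B_P}=H(\overline a,\overline b)$ and $\mathcal G_{A_R}=0$.*
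3. *Let $B=[-d,d]$. If $d\le vt-\xi$, then $\mathcal G_{A_RB_P}=\mathcal G_{B_P}$. If $d\ge vt+\xi$, then $\mathcal G_{A_RB_P}$ is isomorphic to the space of solutions of $Eu=\Lambda\gamma$ with $u$ on $A$ and $\gamma$ on $[\overline a,\overline b]$.*

Appendix A proves this, and shows that the exceptional event changes the averages we use by $O(p^{1/8})$.

We will need two facts about sets $X\subset X'$.

**(F1)** If $X$ contains its future in $X'$, then $\ker\Lambda_X$ consists of the vectors of $\ker\Lambda_{X'}$ supported on $X$. If $X$ contains its past, restriction maps $\ker\Lambda_{X'}$ into $\ker\Lambda_X$. Both statements follow from the pattern of zeros.

**(F2)** Call $X$ *convex* if $i\prec k\prec j$ and $i,j\in X$ imply $k\in X$. Then $h(X)\le h(X')$. Indeed, one reaches $X$ from $X'$ by repeatedly deleting a maximal or minimal point. Such a point has a zero column or row, so each deletion lowers the rank by at most one.

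Consecutive rectangles have no causal relations between them, so (F2) gives superadditivity: $H(\mathbf x,\mathbf z)\ge H(\mathbf x,\mathbf y)+H(\mathbf y,\mathbf z)$.

### B. Steady state on a light-like cut

Call a point *active* at the cut $l=b$ if $l_i<b<r_i$. For $r_{\mathbf x}\le b$, let $T(\mathbf x;b)$ consist of the kernel vectors of $[\mathbf x,\underline b]$, restricted to the active points. The *leading entry* of a vector is its nonzero entry of largest $r$. Place a particle at $y=r_i-b$ whenever $i$ is the leading entry of some vector in $T$. By (F1), the number of particles in $(0,y]$ is

$$
N(y)=H(\mathbf x,(b,b+y))-H(\mathbf x,\overline b).\tag{7}
$$

As $b$ increases, the particles move left at unit speed. Each exit at $0$ increases $H(\mathbf x,\overline b)$ by one.

A new point $j$ adds a free coordinate and one random linear constraint. On an echelon basis of the kernel, the constraint takes independent fair values on the vectors leading beyond $r_j$, and vanishes on the others. The first basis vector violating it is lost. Thus new particles appear at rate $1/2$ per unit length, and each removes the $k$th particle to its right with probability $2^{-k}$. With the remaining probability it removes none. This is the rule of Ref. [11] with deformation parameter $1/2$.

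A stretch of length $\tau$ without points erases the state. There is therefore a unique steady state, obtained by sending $\mathbf x$ to the far left. Appendix B solves it, with the following result.

**Lemma 1.** *For every width $\tau\ge1$, the steady exit rate satisfies $J_\tau\le2$ and $J_\tau=2-\frac3{2\tau}+O(\tau^{-2})$. In the steady state $\mathbb E\sup_y|N(y)-y|^2\le K\tau$. As $\tau\to\infty$, the process $(N(\tau s)-\tau s)/\sqrt\tau$ converges in distribution, in the uniform norm, to $(\beta+e_1)/\sqrt2$.*

The right side of the cut has a dual description. For $r_{\mathbf y}\ge b+\tau$, let $T^*(\mathbf y;b)$ consist of the left-kernel vectors of $[\overline b,\mathbf y]$, restricted to $r<b+\tau$. Their nonzero entries of *smallest* $r$ define dual particles, with counting function $N^*$. The half-turn $(l,r)\mapsto(2b-l,2b+\tau-r)$, combined with transposition, preserves the model. It exchanges the two descriptions and sends $y$ to $\tau-y$.

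Let $M$ be the block of $\Lambda$ with rows $l>b$ and columns $l<b$, viewed as a pairing between $T^*$ and $T$. Write $\ker M$ for the vectors of $T$ that pair to zero with all of $T^*$, and put $W=N-N^*$.

**Lemma 2.** *We have*

$$
H(\mathbf x,\mathbf y)=H(\mathbf x,\overline b)+H(\overline b,\mathbf y)+\dim\ker M.\tag{8}
$$

*Given $T$ and $T^*$, the difference $\dim\ker M-\max W$ is nonnegative and has mean at most $\log_2(1+N(\tau))$.*

*Proof.* The matrix of $[\mathbf x,\mathbf y]$ is block triangular across the cut. Its rank is the sum of the ranks of the two diagonal blocks and the rank of the pairing. Together with Eq. (7), this gives Eq. (8).

In echelon bases, an entry of the pairing vanishes unless its dual particle lies to the left of its particle. Otherwise it equals the corresponding bit $\Lambda_{ji}$ plus bits with smaller $r_i-r_j$. The allowed entries are therefore independent and fair.

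Vectors supported up to $y$ face $N^*(y)$ constraints, so $\dim\ker M\ge W(y)$. Counting vectors and constraints also gives

$$
\begin{aligned}
\mathbb E\,\#\{\text{vectors of }\ker M\text{ leading at the particle }y\}&=2^{W(y)-1},\\
\mathbb E\,\#\{\text{vectors of }T^*\text{ annihilating }MT\text{ and starting at the dual particle }y\}&=2^{W(y)-W(\tau)}.
\end{aligned}\tag{9}
$$

Hence $\mathbb E|\ker M|\le(1+N(\tau))2^{\max W}$, and Jensen's inequality completes the proof. ∎

Define $I_\tau=\mathbb E\dim\ker M$ with both sides in their steady states, which are independent. Lemmas 1 and 2 give

$$
\frac{\dim\ker M}{\sqrt\tau}\Rightarrow\chi,\qquad \frac{I_\tau}{\sqrt\tau}\to\mathbb E\chi,\qquad I_\tau\le K\sqrt\tau\quad(\tau\ge1).\tag{10}
$$

### C. Entropy of a contiguous region

Put $F_\tau(n)=\mathbb EH(\overline0,\overline n)$. For $k\ge n$, the kernels for the intervals $[-k,n]$ and $[0,k]$ lie in the kernel for $[-k,k]$ and intersect in the kernel for $[0,n]$. With superadditivity, this gives

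$$
0\le F_\tau(k+n)-F_\tau(k)-F_\tau(n)\le F_\tau(2k)-2F_\tau(k).
$$

Let $k\to\infty$. The exit count and $\dim\ker M$ are bounded by the number of points in a fixed region, so their means converge to the steady values. We obtain

$$
0\le J_\tau n-F_\tau(n)\le I_\tau .\tag{11}
$$

The boosts $(l,r)\mapsto(\alpha l,r/\alpha)$ preserve both the intensity and the causal order. They let us use Eq. (11) in any direction.

**Lemma 3.** *Let $\mathbf x\le\mathbf y$ lie in the closed strip, with $\tau\ge2$, and put $n=\sqrt{(l_{\mathbf y}-l_{\mathbf x})(r_{\mathbf y}-r_{\mathbf x})}$. Then*

$$
\mathbb E|H(\mathbf x,\mathbf y)-2n|\le K(1+n^{1/3}+n/\tau).
$$

*Proof.* By (F2), $H$ can only increase if we fill the whole rectangle with Poisson points. A boost turns the rectangle into a square of side $n$. Equation (B2) of Appendix B then gives $\mathbb E(H-2n)_+\le K(1+n^{1/3})$. It remains to bound $\mathbb EH$ from below.

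Split the segment $\mathbf{xy}$ where it crosses the midline $r-l=\tau/2$, if it does. The lengths $n'$ of the pieces, defined like $n$, add up to $n$. For a piece with $n'\ge1$, boost it to unit slope. Attach to it a strip of width $w=\min(n'^{2/3},\tau/2)$ on the side facing the midline, and keep the part inside the rectangle spanned by the piece.

After the boost is undone, each location in this region is within $w$ of the piece, either horizontally or vertically. The region thus lies in the original strip, and it is convex. By Eq. (11) and half-turn symmetry, it contributes at least

$$
F_w(n')\ge(2-K/w)n'-K\sqrt w\ge2n'-K(n'^{1/3}+n'/\tau).
$$

Discarding pieces with $n'<1$ costs a constant. Superadditivity completes the proof. ∎

### D. Range of multipartite entanglement

For $a'\le a\le b-\tau$, (F1) gives the nesting

$$
T(\overline a;b)\subset T(\overline{a'};b)\subset T(\underline{a'};b)\subset T(\underline a;b).\tag{12}
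$$

The steady space also lies between the two outer spaces. We measure the memory of the block $(a,b)$ by

$$
\begin{aligned}
Y(a,b)&=\dim T(\underline a;b)-\dim T(\overline a;b)\\
&=H(\overline a,\overline b)+H(\underline a,\underline b)-H(\overline a,\underline b)-H(\underline a,\overline b).
\end{aligned}\tag{13}
$$

The second form is invariant under the half-turn, so $Y$ also measures the gap between the two extreme dual spaces. The next lemma is an analogue of the $3/2$ mixing exponent of the open totally asymmetric exclusion process [13].

**Lemma 4.** *For $\tau\ge\tau_0$ and $n\ge\tau^{3/2}$, we have $\mathbb EY(0,n)\le K\sqrt\tau\,e^{-cn/\tau^{3/2}}$.*

*Proof.* Write $\sigma=\sqrt\tau$ and $n_0=\tau^{3/2}$. The four lengths in Eq. (13) are $n$, $n$ and $\sqrt{n(n\pm\tau)}$. Lemma 3 therefore gives $\mathbb EY(0,n_0)\le K\sigma$. We show that a further stretch of length $O(n_0)$ halves $Y$ with probability bounded below.

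*Composition.* Take cuts $a<b<b'$ at least $\tau$ apart. Put $T_-=T(\overline a;b)$ and $T_+=T(\underline a;b)$. Let $U_0\supset U_1$ be the subspaces of $T_+$ that pair to zero with $T^*(\underline{b'};b)$ and $T^*(\overline{b'};b)$, respectively. Using Eq. (8) four times,

$$
Y(a,b')=\dim(U_0+T_-)-\dim(U_1+T_-).\tag{14}
$$

Equations (12) and (14) give $Y(a,b')\le\min\{Y(a,b),Y(b,b')\}$.

*The left side.* Choose $K_1$ so that $Y(0,n_0)$ and the steady value of $\sup_y|N(y)-y|$ each exceed $K_1\sigma$ with probability at most $1/4$. Counting functions of nested spaces differ by at most the difference of their dimensions. So, with probability at least $1/2$, both extreme spaces started at $b-n_0$ satisfy

$$
\sup_y|N(y)-y|\le2K_1\sigma .
$$

Call this event $\mathcal E$, and take $a\le b-2n_0$. The event is independent of $Y(a,b-n_0)$. By Eq. (12), it implies the same bound for $T_-$ and $T_+$.

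*The right side.* Put $K_2=12K_1+6$. Brownian motion has full support, so by Lemma 1 there is $c_1>0$ with the following property for all large $\tau$. For either choice of sign, the steady dual state satisfies

$$
\sup_y|N^*(y)-y\mp K_2y/\sigma|<\sigma
$$

with probability at least $2c_1$. Choose $k$ with $4^{-k}\le c_1$, and set $b'=b+kn_0$. Disjoint blocks are independent, so $\mathbb P(Y(b,b')>K_1\sigma)\le c_1$. With probability at least $c_1$, both extreme dual spaces then satisfy the last display with $(K_1+1)\sigma$ on the right.

*Halving.* Condition on everything with $l<b$, and suppose $\mathcal E$ holds. The space $T_+$ has $Y(a,b)$ particles that $T_-$ lacks. Let $T_0$ be the subspace of $T_+$ supported on $y\le\tau/2$. Then $\dim(T_0+T_-)-\dim T_-$ counts the extra particles in the left half.

If at most half of the extra particles are there, use the upper sign. For the pair $T_+$, $T^*(\underline{b'};b)$, it gives $W(y)\le-\sigma$ whenever $y\ge\tau/2$. By Eq. (9), $U_0\subset T_0$ except with probability $2\tau2^{-\sigma}\le1/2$. Equation (14) then bounds $Y(a,b')$ by the number of extra particles in the left half.

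Otherwise use the lower sign. For the pair $T_-$, $T^*(\overline{b'};b)$, it gives $W(y)-W(\tau)\le-\sigma$ whenever $y\le\tau/2$. By Eq. (9), with probability at least $1/2$ every dual vector annihilating $MT_-$ is supported on $y>\tau/2$. Every such vector then annihilates $MT_0$, which means $T_0\subset U_1+T_-$. Equation (14) now bounds $Y(a,b')$ by the number of extra particles in the right half.

In either case $Y$ is at least halved with conditional probability at least $c_1/2$. Thus

$$
\mathbb EY(a,b+kn_0)\le(1-c_1/8)\,\mathbb EY(a,b-n_0),
$$

and iteration completes the proof. ∎

To apply this to an arbitrarily long chain, we need to cut vectors into pieces.

**Lemma 5.** *Let $b-a\ge\tau$, and suppose $\Lambda\gamma$ vanishes on the rows with $a<l<b$. Then the restriction of $\gamma$ to the points active at $b$ lies in $T(\underline a;b)$. If it lies in $T(\overline a;b)$, then $\gamma=\gamma^-+\gamma^+$, with $\gamma^-$ supported on $r<b$ and $\gamma^+$ on $l>a$. The vectors $\Lambda\gamma^-$ and $\Lambda\gamma^+$ are the parts of $\Lambda\gamma$ on $l<a$ and $l>b$.*

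*Proof.* The first claim holds because $[\underline a,\underline b]$ contains its past. For the second, choose a kernel vector $\gamma'$ of $[\overline a,\underline b]$ that agrees with $\gamma$ on the active points. Set $\gamma^+=\gamma'+\gamma|_{l>b}$. Rows with $l<b$ vanish on $\gamma^+$. Rows with $l>b$ involve only active columns and columns with $l>b$, where $\gamma^+=\gamma$. ∎

For $[a,b]\subset[-\Gamma,\Gamma]$, the same proof applies to $\Omega$. It uses only the entries near the block, and the fact that $\Omega$ does not connect measurements more than $t$ sites apart.

Call the window *sealed* if $Y(-\Gamma,-\Gamma/2)=Y(\Gamma/2,\Gamma)=0$. Since $\Gamma\ge\tau^4$, Lemma 4 shows that this fails with probability smaller than any power of $p$.

*Proof of Theorem 1.* We have $I_{A:B|C}=\dim\mathcal G_P-\dim(\mathcal G_{AC}+\mathcal G_{CB})$. By Eq. (6), Proposition 1 and Lemma 5, outside the exceptional event

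$$
I_{A:B|C}\le Y(0,n)\qquad(\tau\le n\le\Gamma).\tag{15}
$$

Now let $n\le\Gamma/2$, and suppose the window is sealed. By Lemma 5, every kernel vector is a sum of three kernel vectors, supported on $r<-\Gamma/2$, on $[\overline{-\Gamma},\overline\Gamma]$ and on $l>\Gamma/2$. The first and third contribute only to $\mathcal G_{AC}+\mathcal G_{CB}$. Also, if an element of that sum is supported in the window, so are both of its summands. Hence $I_{A:B|C}$ is unchanged when $A$ and $B$ are cut off at $\pm\xi\Gamma$. The same holds for the causal matrix, so

$$
\begin{aligned}
\mathbb EI_{A:B|C}&=\lim_{k\to\infty}\big[F_\tau(2k+n)-2F_\tau(k+n)+F_\tau(n)\big]+O(p^{1/8})\\
&=I_\tau-J_\tau n+F_\tau(n)+O(p^{1/8}).
\end{aligned}\tag{16}
$$

Since $\mathbb ES_C=\ell-F_\tau(n)+O(p^{1/8})$, Lemma 1 gives Eq. (3).

For $n\le\tau^{3/2}$, Eq. (11) and Lemma 3 give $0\le J_\tau n-F_\tau(n)\le K(1+n^{1/3})$. With Eqs. (10) and (16), this proves Eq. (2). For larger $n$ the lower bound is trivial once $K$ is large. The upper bound follows from Eq. (15) and Lemma 4 up to $n=\Gamma$. It extends beyond that because $I_{A:B|C}$ is nonincreasing in $\ell$. ∎

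## III. Information Dynamics

We now keep the reference of an input interval $A$ and ask what can be learned about it from the output.

### A. Input–output correlation

Let $vt+\xi\le d\le\xi\Gamma$ and $n=d/\xi$. Let $X$ be the set of points in $[\overline{-n},\overline n]$. By Proposition 1,

$$
I_{A_R:B_P}=\dim\{u\text{ on }A:\ Eu\in\operatorname{Im}\Lambda_X\}.
$$

Given $\Lambda$, this is the nullity of a uniform $D\times2|A|$ binary matrix, where $D$ is the codimension of $\mathbb F_2^{X_{\mathbf o}}\cap\operatorname{Im}\Lambda_X$ in $\mathbb F_2^{X_{\mathbf o}}$.

Rows outside $X_{\mathbf o}$ vanish on the columns in $X_{\mathbf o}$. The intersection therefore has dimension $\operatorname{rank}\Lambda_X-\operatorname{rank}\Lambda_{X\setminus X_{\mathbf o}}$, and $D=h(X)-h(X\setminus X_{\mathbf o})$. The set $X\setminus X_{\mathbf o}$ consists of two causally unrelated rectangles, so

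$$
D=H(\overline{-n},\overline n)-H(\overline{-n},\mathbf o)-H(\mathbf o,\overline n).\tag{17}
$$

The nullity is at least $(2|A|-D)_+$, and the expected number of nonzero kernel vectors is at most $2^{2|A|-D}$. By Jensen's inequality, the nullity exceeds $(2|A|-D)_+$ by at most $1$ on average.

### B. Information spreading

*Proof of Theorem 2.* The case $d\le vt-\xi$ follows from Proposition 1. For $vt+\xi\le d\le\xi\tau^{3/2}$, the three lengths in Eq. (17) are $2n$ and, twice, $\sqrt{n^2-\tau^2/4}$. Lemma 3 gives

$$
\mathbb E\,\Big|D-4\Big(n-\sqrt{n^2-\tau^2/4}\Big)\Big|\le K\sqrt\tau .
$$

Since $\tau/2=vt/\xi$, this proves Eq. (4) in that range.

For $n\ge\tau^{3/2}$, the subtracted term in Eq. (4) is at most $\tau^2/n\le\sqrt\tau$. The mutual information is nondecreasing in $d$ and at most $2|A|$. The estimate at $n=\tau^{3/2}$ therefore extends to all larger $d$. ∎

The local exponent of the parabola (5) is

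$$
\frac{\partial\log d_\mu}{\partial\log t}=\frac{2v^2t^2}{\kappa^2+v^2t^2},
$$

which rises from $1$ to $2$. The parabola reaches the entanglement range $\xi\tau^{3/2}$ when $\tau\asymp|A|^2$, which is also when the information is lost.

### C. Loss of local information

*Proof of Theorem 3.* By Eq. (6), $I_{A_R:P}\le\dim\{u\text{ on }A:Eu\in\operatorname{Im}\Omega\}$. If the window is sealed, two uses of Lemma 5 replace any solution of $\Omega\gamma=Eu$ by one supported on $[\overline{-\Gamma},\overline\Gamma]$. Thus $I_{A_R:P}=I_{A_R:B_P}$ with $d=\xi\Gamma$.

On the same event, the spaces $T$ and $T^*$ at the cut $b=-\tau/2$ equal their steady values. Equations (7), (8) and (17), with the dual of Eq. (7), give

$$
D=\dim\ker M-W(\tau).
$$

By half-turn symmetry, $W(\tau-\cdot)-W(\tau)$ has the same law as $W$ in the steady state. Lemmas 1 and 2 then give $D/\sqrt\tau\Rightarrow\chi$.

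The matrix of Sec. III A has a nonzero kernel if $D<2|A|$. Otherwise it has one with probability at most $2^{2|A|-D}$. So if $2|A|/\sqrt\tau$ tends to a continuity point $x$ of the law of $\chi$, then

$$
\mathbb P(I_{A_R:P}=0)\to\mathbb P(\chi>x).
$$

Operations on $P$ cannot increase the outcome-averaged mutual information, and here it does not depend on the outcomes. The event on the left is therefore $\{t_{\rm loss}\le t\}$. Substituting $\tau=\sqrt{12p/5}\,t$ completes the proof. ∎

## IV. Domain-Wall Picture

Our results give a microscopic form to the polymer description of Refs. [1, 2]. By Lemma 3, a spacelike wall spanning $(\Delta x,\Delta t)$ gains

$$
\frac2\xi\sqrt{\Delta x^2-v^2\Delta t^2}
$$

from the measurements, to leading order. Lemma 2 is the optimization over an intermediate point of the wall, accurate up to a logarithm. Equation (17) is the cost of forcing the wall through the input region. The information reaches $B$ once this cost, about $2v^2t^2/(\xi d)$ for $d\gg vt$, drops below $2|A|$.

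This suggests an interpretation of the two exponents measured in Ref. [1]. The inner values $1.78$ and $1.89$ are consistent with the crossover from $1$ to $2$ in Eq. (5). Their outer front has $\mu=0.99$ and $(1-\mu)|A|<1$. It lies inside the error term of Eq. (4), where we expect the scale $\xi\tau^{3/2}$ to govern. Those simulations used $p=0.08$, so this comparison is only qualitative.

## V. Discussion

For the standard monitored Clifford circuit with dilute measurements, we have proved the $t^{3/2}$ range of entanglement and found a uniformly accelerated information front. The parabola comes from the boost symmetry of the Poisson points, with the butterfly velocity in the role of the speed of light.

The main limitation is the window (1). Its exponent is not optimized, and our theorems do not cover fixed $p$ with $t\to\infty$. We expect the law $t^2/|A|$ to persist there whenever the wall tension has nonzero curvature in the spatial direction, but we have not proved this. We have also not treated the pointwise stabilizer length distribution or non-Clifford gates.

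## Appendix A: Coupling the circuit to the causal matrix

Here we prove Proposition 1. Put $m=\lceil p^{-1/20}\rceil$ and $\Delta=p^{-3/10}$, and let $\epsilon$ denote any quantity bounded by $Ke^{-cm}$. Note that $\Delta^2/t\gg m\gg\Gamma^2$.

**Locations.** Let $\mathcal N$ count the measurements with $|x_i|\le3\xi\Gamma$. Its mean is $O(\Gamma\tau)$, so $\mathcal N\le\Gamma^2$ except with probability smaller than any power of $p$. Comparing Bernoulli and Poisson variables in each lattice cell identifies these measurements with Poisson points, up to rounding, with error $O(p\Gamma^2)$.

We require the measurement times to be at least $m$ from each other and from $0$. We also require each edge $\xi l_i,\xi r_i$ to be at least $4\Delta$ from all other edges, from $\pm vt$, and from the endpoints of the given intervals. A union bound gives failure probability $O(\Gamma^4\Delta/\xi)=O(p^{0.16})$. From now on the locations are fixed and satisfy these conditions.

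**Operator spreading.** The *sources* are these operators $z_i$ and a basis of single-site Pauli operators on $A$. We assign the latter the location $(0,0)$. There are at most $2\Gamma^2$ sources. A location $(x,s)$ is *inside* the cone of source $i$ if $|x-x_i|\le v(s-s_i)-\Delta$, and *outside* if $|x-x_i|\ge v(s-s_i)+\Delta$.

A gate sends a nonzero two-site Pauli operator to a uniform nonzero one. Each end of a string therefore steps outward with probability $4/5$ and inward with probability $1/5$ [10]. By Hoeffding's inequality, every source vanishes outside its cone at all later times, except with probability $\epsilon$.

Let $\mathcal F_s$ denote the gates up to time $s$.

**Lemma 6.** *Let $g$ be the sum of a nonempty set of sources, and let $Q$ be an interval at time $s$ inside all their cones. Then*

$$
\mathbb E\,\big|\mathbb P(g(s)|_Q=0\mid\mathcal F_{s-m})-4^{-|Q|}\big|\le\epsilon .
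$$

*Proof.* A given output site of a gate is trivial with probability $\frac15+\frac45\mathbf 1\{\text{both inputs are trivial}\}$. Going back $k$ layers therefore replaces $Q$ by an independent random interval $Q_k$. Each boundary straddled by a gate moves outward with probability $4/5$ and inward with probability $1/5$. After the first layer both boundaries are always straddled, and the empty interval is absorbing.

The process $4^{-|Q_k|}$ is a martingale. The quantity $\mathbb E[2^{-|Q_k|};Q_k\ne\emptyset]$ contracts by $(4/5)^2$ in each layer after the first. Hence $\mathbb P(Q_k=\emptyset)\le4^{-|Q|}$ for all $k$, and $\mathbb P(Q_m=\emptyset)\ge4^{-|Q|}-\epsilon$. The conditional probability in the lemma is thus always at least $4^{-|Q|}-\epsilon$. It suffices to show that its mean is at most $4^{-|Q|}+\epsilon$.

Run $Q$ back to the time of the latest source $i$ in the sum. Except with probability $\epsilon$, it is either absorbed or covers $[x_i-2m,x_i+2m]$. We show that $g(s_i)$ vanishes on this interval with probability at most $\epsilon$.

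If all the sources belong to $A$, vanishing is impossible. Otherwise write $g=g'+z_i$. By the strict light cone, vanishing forces the restriction of $g'(s_i-m)$ to $[x_i-m,x_i+m]$ to evolve into $Z_{x_i}$. This restriction is determined by $\mathcal F_{s_i-m}$. If it is zero, it cannot evolve into $Z_{x_i}$. If it is nonzero, its ends drift apart, and it becomes a single-site operator with probability at most $\epsilon$. ∎

**Independent signs.** Reveal the rows of $(\Omega,E)$ in time order. In row $j$, the entries of sources outside the past of $j$ vanish by the support bound. For the sum $g$ of any nonempty set of sources in its past,

$$
\mathbb E\big[(-1)^{\omega(z_j,g)}\mid\mathcal F_{s_j-m}\big]=\tfrac43\Big[\mathbb P\big(g(s_j)_{x_j}=0\mid\mathcal F_{s_j-m}\big)-\tfrac14\Big].
$$

These are all the nontrivial Fourier coefficients of the remaining entries of the row. The earlier rows are determined by $\mathcal F_{s_j-m}$. By Lemma 6, the total variation distance from independent fair bits is at most $\Gamma^2\,4^{\Gamma^2}\epsilon$, which is smaller than any power of $p$. This proves item 1.

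**Supports.** For each cone edge at time $t$, choose a test interval of $m$ sites at distance $2\Delta$ inside it. A test interval is inside or outside the cone of every source. Apply Lemma 6 and take a union bound over sets of sources. With overwhelming probability, any sum that includes a given source is then nonzero on both test intervals of that source.

Consider an element of $\mathcal G_{A_RB_P}$ written as in Eq. (6). Measurements beyond $3\xi\Gamma$ cannot reach the test intervals of those within $2\xi\Gamma$. So $\gamma_i=0$ for every $|x_i|\le2\xi\Gamma$ whose cone is not contained in $B$. In the two cases of item 3, we likewise have $u=0$ unless the cone of $A$ is contained in $B$.

The coefficients beyond $2\xi\Gamma$ now share no row and no output site with the others. Their operator lies outside $B$, so it is zero and they can be dropped. Conversely, every remaining solution is supported in $B$, and the test intervals show that a nonzero solution has nonzero output. With the support bound, this proves items 2 and 3.

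**Averages.** We always have $\dim\mathcal G_{B_P}\le\mathcal N$ and $I_{A_R:B_P}\le2\Gamma$. Also $I_{A:B|C}\le\mathcal N$, because a kernel vector vanishing on these $\mathcal N$ measurements splits into a left and a right kernel vector. The same bounds hold for the causal matrix. The exceptional event therefore contributes $O(\Gamma^2p^{0.16})=O(p^{1/8})$ to each mean.

## Appendix B: Solving the particle system

Throughout this appendix $q=1/2$, so particles are created at rate $1-q$ per unit length.

### 1. Proof of Lemma 1

We adapt the matrix product method [14], used for lattice models on a strip in Ref. [15]. A Brownian motion plus an excursion also describes the open exclusion process at maximal current [16].

Let $\mathsf b|k\rangle=|k+1\rangle$ and $\mathsf a|k\rangle=(1-q^k)|k-1\rangle$. Then $\mathsf{ab}-q\mathsf{ba}=1-q$, $\mathsf a|0\rangle=0$ and $\langle0|\mathsf b=0$. Write $\langle\cdot\rangle=\langle0|\cdot|0\rangle$. For $\eta=\{y_1<\dots<y_k\}$, define

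$$
f(\eta)=\langle\mathsf X\rangle,\qquad \mathsf X=e^{y_1\mathsf b}\,\mathsf a\,e^{(y_2-y_1)\mathsf b}\cdots\mathsf a\,e^{(\tau-y_k)\mathsf b}.
$$

This vanishes when $y_k=\tau$, as required since nothing enters there. Let $k(z)$ count the particles of $\eta$ to the left of $z$. Stationarity is the equation

$$
\begin{aligned}
0={}&\sum_i\partial_{y_i}f+f(\eta\cup0)-(1-q)\tau f+(1-q)\sum_{i\le k}q^{k-i}f(\eta\setminus y_i)\\
&+(1-q)^2\int_0^\tau\sum_{i\le k(z)}q^{k(z)-i}f\big((\eta\setminus y_i)\cup z\big)\,dz .
\end{aligned}\tag{B1}
$$

The terms describe drift, exit, loss, creation without removal, and creation with removal at $z$.

The first term is $-\langle\mathsf{Xb}\rangle$. Commuting $\mathsf b$ to the left shows that the fourth is $\langle\mathsf{Xb}\rangle$, so the two cancel. Split $\mathsf X=\mathsf X_{<z}\mathsf X_{>z}$ at $z$. The same commutation turns the fifth term into $(1-q)\int_0^\tau\langle\mathsf X_{<z}\mathsf{ba}\mathsf X_{>z}\rangle\,dz$. Finally,

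$$
\frac{d}{dz}f(\eta\cup z)=(1-q)\langle\mathsf X_{<z}\mathsf{ba}\mathsf X_{>z}\rangle-(1-q)f(\eta).
$$

Integrating over $z$ shows that the fifth term cancels the second and third. This proves Eq. (B1).

By the Dyson series, the total mass of $f$ is $Z(\tau)=\langle e^{\tau(\mathsf a+\mathsf b)}\rangle$. The exit rate is $J_\tau=\langle\mathsf ae^{\tau(\mathsf a+\mathsf b)}\rangle/Z=Z'/Z$. The operator $\mathsf a+\mathsf b$ gives the recurrence of the continuous $q$-Hermite polynomials. Their orthogonality measure [17] yields, for every integer $j\ge0$,

$$
\langle(\mathsf a+\mathsf b)^j\rangle=\frac2\pi\int_0^\pi(2\cos\theta)^j\sin^2\theta\,\prod_{i\ge1}(1-q^i)\,|1-q^ie^{2\mathrm i\theta}|^2\,d\theta .
$$

The product is smooth and positive. Hence $J_\tau\le2$, and Laplace's method gives $J_\tau=2-3/(2\tau)+O(\tau^{-2})$. It also shows that $w_k=\langle(\mathsf a+\mathsf b)^{2k}\rangle$ is comparable to the $k$th Catalan number, and asymptotic to a constant times $4^kk^{-3/2}$.

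Expanding the exponentials gives a way to sample the steady state.

1. Choose $k$ with weight $\tau^{2k}w_k/(2k)!$.
2. Choose a Dyck path of $2k$ steps, with weight $1-q^j$ for each up-step to height $j$.
3. Place its steps, in order, at $2k$ independent uniform positions in $(0,\tau)$. The up-steps are the particles.

Thus $2N(y)$ is the number of steps up to $y$ plus the height there.

The variable $2k$ is Poisson with mean $2\tau$, conditioned to be even and reweighted by $4^{-k}w_k$. So $(2k-2\tau)/\sqrt{2\tau}$ has bounded second moment and tends to a standard Gaussian. By Donsker's theorem for uniform samples, the step count minus $2y$, divided by $\sqrt{2\tau}$, tends to $\beta$. The Dvoretzky–Kiefer–Wolfowitz inequality bounds the second moment of its supremum.

The Dyck path has bounded density relative to the uniform one, so its maximal height has second moment $O(k)$. A uniform path, divided by $\sqrt{2k}$, tends to a Brownian excursion [18]. The weights do not change this limit, for the following reason.

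By the ballot formula, the uniform path has height $j$ at step $i$ with probability at most $K(1+j)^2\min(i,2k-i)^{-3/2}$. Keeping only the weights of the first and last $i_0$ steps therefore changes the density by $O(i_0^{-1/2})$ in $L^1$. Given those steps, the rest is a nonnegative bridge between fixed heights. The reflection formula gives it the same limiting finite-dimensional laws, and tightness follows from the bounded density. Now let $i_0\to\infty$.

Given $k$, the path is independent of the positions. Adding the two limits proves Lemma 1. ∎

### 2. Upper tail in a square

Let $H_n$ be the nullity for Poisson points filling $[0,n]^2$. We use the change of measure of Ref. [19], together with the stationary model of Ref. [12].

Add boundary points with $l<0$ whose $r$ coordinates are Poisson of rate $\alpha$ on $(0,n)$. Add others with $r<0$ whose $l$ coordinates are Poisson of rate $\alpha'$. Arrange each family to increase in both coordinates. In the coordinate $r$, the first family is an initial particle configuration. Each point of the second removes the $k$th particle of $(0,n)$ with probability $2^{-k}$. By (F2), $H_n\le N_1+N_2$, where $N_1$ counts the second family and $N_2$ counts the final particles in $(0,n)$.

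If $\alpha\alpha'=1$, the Poisson weight $\alpha^k$ is stationary. A configuration loses weight at rate $\alpha^k[(1-q)n+\alpha']$. Removals at $z$ supply $\alpha^k(1-q)[q^{k(z)}+(1-q^{k(z)})]\,dz$, and events without removal supply $\alpha^k\alpha'[q^k+(1-q^k)]$. These balance the loss.

Now take $\alpha=\alpha'=e^{-\theta/2}$ with $\theta>0$. Weighting by $e^{\theta N_1}$ changes $\alpha'$ to $e^{\theta/2}$, which is the stationary case. Therefore

$$
\mathbb Ee^{\theta H_n}\le e^{2n(e^\theta-1)e^{-\theta/2}}=e^{4n\sinh(\theta/2)}.
$$

Choosing $\theta=(1+n)^{-1/3}$ gives

$$
\mathbb E(H_n-2n)_+\le K(1+n^{1/3}).\tag{B2}
$$
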